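\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Exact Minimax Constants for Estimating the Null in Large-Scale Multiple Comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jin and Cai showed that a normal null distribution can be estimated from $n$ test statistics even when a fixed proportion $\eps$ of them are non-null. The minimax rates have since been determined up to constant factors. These rates are logarithmic in $n$, so the constants largely decide what accuracy is attainable.

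In this paper, we find the exact asymptotic minimax risk for both null parameters, with no condition on the size of the non-null effects. The result covers the whole range in which the problem is nonparametric and consistent estimation is possible. For fixed $\eps<1/2$, the minimax error for the null mean is $\arcsin(\eps/(1-\eps))/\sqrt{\log n}$ null standard deviations. The constant for the null variance solves an extremal problem for characteristic functions, which we evaluate for $\eps\le0.432$. When $\eps$ or $1-2\eps$ is algebraically small, an obstacle problem in the complex plane enters the answer. The constant for the mean is attained without knowing $\eps$. For the variance in the sparse case, not knowing $\eps$ costs a factor of exactly $\pi/2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A multiple testing procedure is only as reliable as the null distribution from which its $p$-values are computed. Efron \cite{Efron} observed that the null $z$-scores in large studies often depart from $N(0,1)$. He proposed to fit an \emph{empirical null} $N(\mu_0,\sigma_0^2)$ instead. The difficulty is that an unidentified proportion $\eps$ of the scores are non-null, and these may lie anywhere.

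Jin and Cai \cite{JC} approached the problem through the empirical characteristic function at a frequency of order $\sqrt{\log n}$. Their main result \cite[Theorem 2.2]{JC} assumes that $\eps$ is bounded away from $1/2$ and that the non-null effects obey a moment condition. It estimates $\sigma_0^2$ with uniform error $O(1/\sqrt{\log n})$. It estimates $\mu_0$ consistently under a further decay condition on the Fourier transform of the non-null effects. Cai and Jin \cite{CJ} obtained minimax rates when these effects have a smooth density.

For arbitrary non-null effects, the strongest results we know of are those of Kotekal and Gao \cite{KG}, which extend work of Comminges et al.\ \cite{CCNT} on the variance. They show that $\mu_0$ can be estimated consistently if and only if $\sqrt n(1-2\eps)\to\infty$. Once $\eps\gg n^{-1/2}$, the minimax errors for $\mu_0$ and $\sigma_0^2$, in units of $\sigma_0$ and $\sigma_0^2$, are of the orders
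\begin{equation}\label{eq:rates}
\frac{\eps}{\sqrt{\log\{n\eps^2(1-2\eps)^2\}}}\qquad\text{and}\qquad\frac{\eps}{\log(n\eps^2)}.
\end{equation}
Recent work treats non-Gaussian noise \cite{DIKL} and confidence intervals \cite{WCG}, again without sharp constants. Exact constants for a noise level are known in a different model, where the signal has a smooth density \cite{BM}.

An unspecified constant in \eqref{eq:rates} is a serious loss. When $\eps$ is fixed, halving the error for $\mu_0$ through the sample size means replacing $n$ by $n^4$. In this paper, we determine the minimax errors up to a factor $1+o(1)$. They are
\[
\frac{\arcsin\{\eps/(1-\eps)\}}{T_n(\eps(1-2\eps))}\qquad\text{and}\qquad\frac{V(\eps)}{2T_n(\eps)^2}.
\]
Here $V(\eps)=2\log\{1/(1-2\eps)\}$ for $\eps\le0.432$, and $T_n(\eta)$ is an effective bandwidth. In view of \eqref{eq:rates}, one might expect $T_n(\eta)^2\sim\log(n\eta^2)$. This is true for $\eta=n^{-o(1)}$, but false for $\eta=n^{-\beta}$ with any $\beta\in(0,1/2)$. The ratio $T_n(\eta)^2/\log(n\eta^2)$ is given by an obstacle problem, and rises from $1$ to $4/\pi$ as $\beta$ goes from $0$ to $1/2$. We also find the exact cost of not knowing $\eps$, for the mean in the whole range and for the variance in the sparse range.

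Several of our tools have precedents. Testing candidate parameters against the constraints on a characteristic function is the approach of \cite{KG,WCG}. Our calibration of interval counts follows the multiscale idea of \cite{DS}. The duality between two-point lower bounds and linear statistics goes back to \cite{DL}; see \cite{PW} for its combination with complex analysis, and \cite{DIKL} for a Fourier version in the present model. Solutions of obstacle problems are standard weights in H\"ormander's estimate; see, for example, \cite{AHM}.

Section \ref{sec:main} defines the constants and the estimators, states the theorems, and discusses examples. The theorems are proved in Section \ref{sec:proofs}, and the supporting results in the Appendix.

\section{Estimating the null distribution}\label{sec:main}

We observe independent $X_j\sim N(\mu_j,\sigma_j^2)$, $1\le j\le n$. The $j$-th effect is \emph{null} if $(\mu_j,\sigma_j)=(\mu_0,\sigma_0)$. Let $\Theta_n(\eps)$ be the set of all parameters with $\mu_0\in\R$, with $\sigma_j\ge\sigma_0>0$ for all $j$, and with at most $n\eps$ non-null effects.

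Fix $q,A>0$. Let $\Lambda_n(\eps)\subset\Theta_n(\eps)$ be the subset on which $\sigma_j=\sigma_0$ for all $j$, and the average of $|\mu_j-\mu_0|^q$ over the non-null effects is at most $A^q$. The classes of \cite{JC} and \cite{KG}, with the null parameters free, both lie between $\Lambda_n(\eps)$ and $\Theta_n(\eps)$.

Fix $\alpha\in(0,1/2)$. For a class $\Xi$, the minimax errors are
\begin{align*}
R_n^\mu(\Xi)&=\inf\Big\{r:\ \sup_\Xi P(|\hat\mu-\mu_0|>r\sigma_0)\le\alpha\text{ for some estimator }\hat\mu\Big\},\\
R_n^\sigma(\Xi)&=\inf\Big\{r:\ \sup_\Xi P(|\hat\sigma^2-\sigma_0^2|>r\sigma_0^2)\le\alpha\text{ for some estimator }\hat\sigma^2\Big\}.
\end{align*}
Throughout, $\gamma_v=N(0,v)$, $\hat\nu$ is the Fourier transform of a measure $\nu$, $z=x+iy$, and $\HH=\{z:y>0\}$.

\subsection{Two extremal problems}

The first problem gives the bandwidth. For $a>0$ and $0\le b\le\infty$, put
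\[
Q(z)=Q_{a,b}(z)=\tfrac12\big(a+y^2+\min\{x^2,b\}\big).
\]

\begin{definition}
A subharmonic function $u$ on $\HH$ is \emph{admissible} if $u\le Q$ and $\limsup u\le0$ at every real point. Let $U=U_{a,b}$ be the supremum of the admissible functions, and set
\[
T(a,b)=\lim_{y\downarrow0}\frac{U(iy)}y,\qquad T_n(\eta)=T\big(\log(n\eta^2),\log(1/\eta)\big),\quad n^{-1/2}<\eta\le1.
\]
\end{definition}

The limit exists by Lemma \ref{lem:U} below.

\begin{prop}\label{prop:T}
We have $T(a,b)^2=a\,\tau(b/a)$, where $\tau$ is continuous and nondecreasing, and
\[
\tau(0)=1,\qquad 1<\tau(c)\le\min\{1+c,\,4/\pi\}\ \text{ for }c>0,\qquad\lim_{c\to\infty}\tau(c)=4/\pi.
\]
The bandwidth $T_n(\eta)$ is nondecreasing in $\eta$, and $T_n(\eta)^2\le\log n$. If $n\eta^2\to\infty$, then $T_n(w\eta)\sim T_n(\eta)$ for each fixed $w\in(0,1)$.
\end{prop}

The second problem asks how much normal variance can be hidden in a band of frequencies.

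\begin{definition}\label{def:V}
For $0\le\eps<1$, let $V(\eps)$ be the supremum of those $v\ge0$ for which there are probability measures $\nu_0,\nu_1$ on $\R$, each having an atom of mass at least $1-\eps$, such that
\begin{equation}\label{eq:match}
\hat\nu_0(t)=e^{-vt^2/2}\,\hat\nu_1(t),\qquad|t|\le1.
\end{equation}
\end{definition}

\begin{prop}\label{prop:V}
The function $V$ is nondecreasing, $V(\eps)\le2\pi/(1-\eps)^2$, and
\[
V(\eps)=2\log\frac1{1-2\eps}\qquad\text{for }0\le\eps\le\frac{1-e^{-2}}2=0.432\ldots.
\]
\end{prop}

We write
\[
W(\eps)=\arcsin\frac\eps{1-\eps},\qquad r_n^\mu(\eps)=\frac{W(\eps)}{T_n(\eps(1-2\eps))},\qquad r_n^\sigma(\eps)=\frac{V(\eps)}{2T_n(\eps)^2}.
\]

\subsection{The estimators}

Let $\Pn$ be the empirical distribution, and let $\kappa_n\to\infty$ be a tuning sequence. Put
\[
\psi(p)=\sqrt{\bar p\log(e/\bar p)/n},\qquad\bar p=\max\{p,n^{-1/2}\}.
\]
On $[0,1]$, the function $\psi$ is nondecreasing and at most $n^{-1/2}$.

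\begin{definition}
A triple $(\mu,\sigma,\nu)$ is a \emph{candidate at level $\eps$} if $\nu$ is a probability measure with $\nu(\{\mu\})\ge1-\eps$, and $P=\nu*\gamma_{\sigma^2}$ satisfies
\begin{equation}\label{eq:cand}
|\Pn(I)-P(I)|\le\kappa_n\psi(P(I))\qquad\text{for all intervals }I.
\end{equation}
\end{definition}

Given a finite set $E$ of levels, define
\[
\hat\mu_0(E)=\arg\min_{m}\ \sup\frac{|m-\mu|}{\sigma\,r_n^\mu(\eps)},\qquad
\log\hat\sigma_0^2(E)=\arg\min_m\ \sup\frac{|m-\log\sigma^2|}{r_n^\sigma(\eps)}.
\]
The suprema run over all $\eps\in E$ and all candidates at level $\eps$. If there is no candidate, the estimators may be defined arbitrarily. Restricting to a countable dense family of triples ensures measurability and does not affect the arguments.

\subsection{Exact minimax risk}

\begin{thm}\label{thm:main}
Let $\eps=\eps_n$, and let $\Lambda_n(\eps)\subset\Xi_n\subset\Theta_n(\eps)$.
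\begin{itemize}
\item[(a)] If $\eps<1/2$ and $\sqrt n\,\eps(1-2\eps)\to\infty$, then $R_n^\mu(\Xi_n)\sim r_n^\mu(\eps)$.
\item[(b)] If $\limsup\eps<1$ and $\sqrt n\,\eps\to\infty$, then $R_n^\sigma(\Xi_n)\sim r_n^\sigma(\eps)$.
\end{itemize}
These errors are attained by $\hat\mu_0(\{\eps\})$ and $\hat\sigma_0^2(\{\eps\})$, provided that $\kappa_n\le\log(n\eta^2)$. Here $\eta=\eps(1-2\eps)$ in (a), and $\eta=\eps$ in (b).
\end{thm}

The upper bounds hold on $\Theta_n(\eps)$ and the lower bounds on $\Lambda_n(\eps)$. Thus neither a moment condition nor homoscedasticity changes even the constant. The conditions on $\eps$ are the natural ones: by \cite{KG}, the rates are parametric when $\eps=O(n^{-1/2})$, and $\mu_0$ cannot be estimated consistently when $1-2\eps=O(n^{-1/2})$.

\subsection{The constants: examples and discussion}

\noindent{\bf Example I.} {\it A fixed proportion.} This is the setting of \cite[Theorem 2.2]{JC}. Here $T_n^2\sim\log n$, so
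\[
R_n^\mu\sim\frac{\arcsin\{\eps/(1-\eps)\}}{\sqrt{\log n}}\quad(\eps<1/2),\qquad
R_n^\sigma\sim\frac{-\log(1-2\eps)}{\log n}\quad(\eps\le0.432).
\]

\noindent{\bf Example II.} {\it Vanishing sparsity.} If $\eps=n^{-\beta}$ with $0<\beta<1/2$, then
\[
R_n^\mu\sim\frac\eps{\sqrt{\tau_\beta\log(n\eps^2)}},\qquad R_n^\sigma\sim\frac{2\eps}{\tau_\beta\log(n\eps^2)},\qquad\tau_\beta=\tau\Big(\frac\beta{1-2\beta}\Big)>1.
\]
If $\eps=n^{-1/2+o(1)}$ and $n\eps^2\to\infty$, the same formulas hold with $4/\pi$ in place of $\tau_\beta$.

The gain has a simple interpretation. After deconvolution, the empirical characteristic function has standard error about $e^{t^2/2}/\sqrt n$, which reaches $\eps$ at $t^2=\log(n\eps^2)$. But few observations lie far from the null. A test function can therefore oscillate faster there at no cost in variance, and this in turn permits faster oscillation at the center.

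\medskip\noindent{\bf Example III.} {\it The identifiability boundary.} If $1-2\eps=n^{-\beta}$ with $0<\beta<1/2$, then
\[
R_n^\mu\sim\frac{\pi/2}{\sqrt{\tau_\beta\log\{n(1-2\eps)^2\}}}.
\]

\noindent{\bf Remark.} We have no closed form for $\tau(c)$ when $0<c<\infty$, or for $V(\eps)$ when $\eps>0.432\ldots$. In these ranges the constants are characterized by the extremal problems above. The logarithmic formula for $V$ cannot persist up to $1/2$, since $V(1/2)\le8\pi$. We make no claim about the computational cost of the estimators.

\subsection{Extension to an unknown proportion}

It is known that the \emph{rate} for $\mu_0$ can be attained without knowing $\eps$ \cite{KG}. At the level of constants, the two null parameters behave differently. Let $E_n^\mu$ and $E_n^\sigma$ be the sets of positive multiples $\eps$ of $1/n$ that satisfy, respectively,
\[
\eps<\tfrac12,\quad\log\{n\eps^2(1-2\eps)^2\}\ge\kappa_n;\qquad\qquad\eps\le1/\kappa_n,\quad\log(n\eps^2)\ge\kappa_n.
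\]
The sequence $\kappa_n$ may grow arbitrarily slowly.

\begin{thm}\label{thm:adapt}
\begin{itemize}
\item[(a)] For every $c>1$,
\[
\max_{\eps\in E_n^\mu}\ \sup_{\Theta_n(\eps)}P\big\{|\hat\mu_0(E_n^\mu)-\mu_0|>c\,\sigma_0r_n^\mu(\eps)\big\}\to0.
\]
\item[(b)] For every $c>\pi/2$,
\[
\max_{\eps\in E_n^\sigma}\ \sup_{\Theta_n(\eps)}P\big\{|\hat\sigma_0^2(E_n^\sigma)-\sigma_0^2|>c\,\sigma_0^2r_n^\sigma(\eps)\big\}\to0.
\]
\item[(c)] There are absolute constants $w_0,w_1>0$ with $w_0+w_1=1$ for which the following holds. If $\eps\to0$, $n\eps^2\to\infty$ and $c<\pi/2$, then every estimator satisfies
\[
\liminf_{n\to\infty}\ \max_{i=0,1}\ \sup_{\Lambda_n(w_i\eps)}P\big\{|\hat\sigma^2-\sigma_0^2|>c\,\sigma_0^2r_n^\sigma(w_i\eps)\big\}\ge\tfrac12.
\]
\end{itemize}
\end{thm}

\section{Proofs of the main results}\label{sec:proofs}

We begin with notation and six lemmas, whose proofs are in the Appendix. The constants $C,c>0$ do not depend on $n$. Given $\eta$, we write
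\[
a=\log(n\eta^2),\qquad b=\log(1/\eta),\qquad T=T_n(\eta),
\]
so that $T\asymp\sqrt a$ and $n^{-1/2}=\eta e^{-a/2}$. With $Z\sim N(0,1)$ and $v\ge0$, put
\[
K_vg(x)=Eg(x+\sqrt vZ),\qquad K_{-v}g(x)=Eg(x+i\sqrt vZ).
\]
By the mean value property, $K_vK_{-v}g=g$ if $g$ is entire and $|g(z)|\le Ce^{\theta|z|^2/(2v)}$ for some $\theta<1$.

Let $\cS$ be the set of real Schwartz functions whose Fourier transforms have compact support in $(-1,1)$. Let $\cB$ be the set of entire functions $H$, real on $\R$, with $|H(z)|\le Ce^{|y|}$ for some $C$. If $H\in\cB$ and $|H|\le1$ on $\R$, then $H'\in\cB$ and $H'^2+H^2\le1$ on $\R$ \cite[Chapter 11]{Boas}. In particular, $\arcsin H$ is $1$-Lipschitz. Hence, if $H\in\cB$ and $-J\le H\le M$ on $\R$,
\begin{equation}\label{eq:bern}
|H'(0)|,\ |H''(0)|\le\frac{J+M}2,\qquad H(D)-H(0)\le(J+M)\sin\frac D2\quad(0\le D\le\pi).
\end{equation}

\begin{lemma}\label{lem:U}
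Extend $U$ by $U=0$ on $\R$ and $U(\bar z)=U(z)$. Then $U$ is subharmonic on $\C$, and with absolute constants,
\[
\sqrt a\,|y|\le U(z)\le\min\{Q(z),\,C|y|(\sqrt a+|z|)\},
\]
\[
\big|U(z)-T|y|\big|\le C|y||z|\qquad\text{for }|z|\le c\sqrt a.
\]
\end{lemma}

The average distribution $n^{-1}\sum_jN(\mu_j,\sigma_j^2)$ has the form $\nu_0*\gamma_{\sigma_0^2}$, where $\nu_0(\{\mu_0\})\ge1-\eps$.

\begin{lemma}\label{lem:dev}
Uniformly over $\eps$ and $\Theta_n(\eps)$, the triple $(\mu_0,\sigma_0,\nu_0)$ is a candidate at level $\eps$ with probability tending to one.
\end{lemma}

The next two lemmas compare candidates $(\mu,\sigma,\nu)$ and $(\mu',\sigma',\nu')$ for the same sample. By scaling, take $\sigma=1$ and $\sigma'^2=1+s$ with $s\ge0$. For a center $x_0$ and a frequency $\omega>0$, put
\[
\Delta(G;\omega)=\int G(\omega(x-x_0))\,d\nu(x)-\int(K_{\omega^2s}G)(\omega(x-x_0))\,d\nu'(x).
\]

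\begin{lemma}\label{lem:coarse}
For each $G\in\cS$ there are $C$ and $\theta<1$ such that $|\Delta(G;\omega)|\le C\kappa_nn^{-1/2}e^{\theta\omega^2/2}$ for all $\omega$ and $x_0$.
\end{lemma}

This bound gives accuracy $o(\eta)$ for frequencies up to $\sqrt a$. The key lemma reaches the frequency $T$ by slightly modifying $G$.

\begin{lemma}\label{lem:fine}
Let $G\in\cS$ be even or odd, and let $a\ge\kappa_n$. There are smooth real functions $G_n$ of the same parity, depending only on $G,a,b$, such that:
\begin{itemize}
\item[(i)] $G_n^{(k)}\to G^{(k)}$ uniformly on $\R$ for $k=0,1,2$;
\item[(ii)] if $s\to0$ and $\lambda_0>0$ is fixed, then $\Delta(G_n;\omega)=o(\eta+m)$ uniformly in $x_0$ and in $\omega\in[\lambda_0T,T]$, where $m$ is the mass of $\nu+\nu'$ outside $[x_0-1,x_0+1]$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:shape}
For any $\xi,v_0>0$ there is an odd $G\in\cS$ such that, for each $v\in[0,v_0]$, the function $K_vG$ has a unique global maximizer. This maximizer lies in $(1,(1+\xi)\pi/2)$, and $(K_vG)''<0$ there.
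\end{lemma}

\begin{lemma}\label{lem:interp}
There are $w_0,w_1>0$ with $w_0+w_1=1$ such that every $H\in\cB$ with $H(0)=0$ and $-J\le H\le M$ on $\R$ satisfies $-H''(0)\le\frac2\pi(w_0J+w_1M)$.
\end{lemma}

\subsection{Upper bounds}\label{sec:upper}

Take any sequence of pairs of candidates as above, at levels $\eps$ and $\eps'$. Passing to subsequences, we assume that $\eps\to\eps_*<1$ and $\eps'\to\eps_*'<1$, and that the other quantities below have limits, possibly infinite. By reflection, we assume $\mu\ge\mu'$. Note that $\kappa_n\le\log n$.

\medskip\noindent{\bf Step 1: the bandwidth $\sqrt{\log n}$.}
With $\omega=\sqrt{\log n}$, Lemma \ref{lem:coarse} gives $\Delta(G;\omega)\to0$ for every $G\in\cS$. Choose $G\ge0$ with $G(0)=1$, and $x_0=\mu$. Then $1-\eps-o(1)\le\|G\|_1/\sqrt{2\pi s\log n}$, so $s\log n$ has a finite limit $v$.

For any sequence of centers $x_0$, the images of $\nu$ and $\nu'$ under $x\mapsto\omega(x-x_0)$ have vague limits $\nu_*$ and $\nu_*'$. These satisfy $\int G\,d\nu_*=\int K_vG\,d\nu_*'$ for all $G\in\cS$. Therefore
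\begin{equation}\label{eq:limit}
\hat\nu_*(t)=e^{-vt^2/2}\hat\nu'_*(t),\qquad|t|\le1.
\end{equation}
In particular, the two limits have the same total mass.

Let $D=\lim\omega(\mu-\mu')$. If $D<\infty$, take $x_0=\mu'$. Then $\nu_*(\{D\})\ge1-\eps_*$ and $\nu_*'(\{0\})\ge1-\eps'_*$. If $D=\infty$, form the limits once with $x_0=\mu$ and once with $x_0=\mu'$, and add the two pairs. The sums satisfy \eqref{eq:limit} and have atoms of masses at least $1-\eps_*$ and $1-\eps_*'$. Their total mass is at most $1$, because the two windows separate, and is at least $2-\eps_*-\eps'_*$. Dividing by the total mass in either case, we obtain
\begin{equation}\label{eq:dv}
\lim s\log n\le V(\eps_*)\qquad\text{if }\eps_*=\eps_*'.
\end{equation}

Now suppose that $\eps_*,\eps_*'\le1/2$, not both equal to $1/2$. The mass bound shows that $D<\infty$. The number $e^{-iDt}\hat\nu_*(t)$ lies in the disc with center $1-\eps_*$ and radius $\eps_*$, and $\hat\nu_*'(t)$ lies in the corresponding disc for $\eps'_*$. One of the discs omits $0$, so by \eqref{eq:limit} neither transform vanishes on $[0,1]$. Comparing arguments shows that $Dt$ is within $W(\eps_*)+W(\eps'_*)<\pi$ of $2\pi\mathbb Z$ for all $t\in[0,1]$. By continuity in $t$,
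\begin{equation}\label{eq:dm}
\lim(\mu-\mu')\sqrt{\log n}\le W(\eps_*)+W(\eps_*').
\end{equation}

\medskip\noindent{\bf Step 2: both levels tend to $0$.}
Let $\eta\asymp\eps+\eps'$ satisfy $a\ge\kappa_n$. Put $v=T^2s$ and $D=T(\mu-\mu')$. Both tend to $0$, by Step 1 and $T^2\le\log n$. We apply Lemma \ref{lem:fine} with $\omega=T$ and $x_0\in[\mu',\mu]$, so that $m\le\eps+\eps'$ for large $n$.

Fix an even $\chi\in\cS$ with $0\le\chi\le1=\chi(0)$. If $H\in\cB$ and $\theta+\rho<1$, then $H(\theta x)\chi(\rho x)\in\cS$. Below, $G$ is of this form with $|H|\le1$ on $\R$. After letting $n\to\infty$, we let $\theta\uparrow1$ and $\rho\downarrow0$.

For odd $G$ and $x_0=(\mu+\mu')/2$, the lemma gives
\[
(1-\eps)G_n(D/2)+(1-\eps')K_vG_n(D/2)\le(\eps+\eps')\|G_n\|_\infty+o(\eta).
\]
The left side equals $D(G'(0)+o(1))$. Taking $H=\sin$ yields
\begin{equation}\label{eq:sm}
\mu-\mu'\le(1+o(1))(\eps+\eps')/T.
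\end{equation}
For even $G$ and $x_0=\mu$, the lemma gives
\[
G_n(0)-K_vG_n(D)\le\eps\{G(0)-\inf G\}+\eps'\{\sup G-G(0)\}+o(\eta).
\]
The left side equals $\frac v2(-G''(0)+o(1))+O(D^2)$, and $D^2=o(\eta)$ by \eqref{eq:sm}. We use two choices of $H$. The first is $H=\cos$. The second is $H(x)=\cos\sqrt{x^2+\pi^2/4}$, for which $H(0)=0$ and $H''(0)=-2/\pi$. They give
\begin{equation}\label{eq:sv}
sT^2\le4\eps+o(\eta),\qquad sT^2\le\pi(\eps+\eps')+o(\eta).
\end{equation}

\medskip\noindent{\bf Step 3: both levels tend to $1/2$ from below.}
Let $\eta=\max\{\eps(1-2\eps),\eps'(1-2\eps')\}$, and suppose $a\ge\kappa_n$. We claim that
\begin{equation}\label{eq:hm}
\mu-\mu'\le(\pi+o(1))/T.
\end{equation}
Suppose instead that $D=T(\mu-\mu')\ge(1+\xi)\pi$ for some $\xi>0$. By Step 1, $T^2s\le v_0$ for some $v_0$. Take $G$ from Lemma \ref{lem:shape}. If $D$ stays bounded, take $G_n$ from Lemma \ref{lem:fine}. If $D\to\infty$, put $G_n=G$.

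By $C^2$ convergence, for large $n$ and all $v\le v_0$, the function $K_vG_n$ has a unique maximizer $x_n(v)\in(1,(1+\xi)\pi/2)$. This maximizer is continuous in $v$, and the maximum $M_v$ is bounded away from zero. By oddness, the minimum is $-M_v$ and is attained at $-x_n(v)$. Also, $|K_vG_n|\le M_v/2$ outside a fixed bounded interval.

By the intermediate value theorem, there is $\omega\in(0,T]$ with
\[
\omega(\mu-\mu')=x_n(0)+x_n(\omega^2s).
\]
Note that $\omega\asymp T/D$. Choose $x_0$ so that $\omega(\mu-x_0)=x_n(0)$. Then $\nu$ has its atom at the maximizer of its integrand in $\Delta(G_n;\omega)$, and $\nu'$ has its atom at the minimizer of its integrand. Hence
\[
\Delta(G_n;\omega)\ge M_0(1-2\eps)+M_{\omega^2s}(1-2\eps')\ge c\eta.
\]
If $D\to\infty$, then $\omega^2=o(a)$, and Lemma \ref{lem:coarse} gives $\Delta(G;\omega)=o(\eta)$, a contradiction. If $D$ is bounded, then $\omega\asymp T\to\infty$. Outside $[x_0-1,x_0+1]$, each integrand is then at most half its maximum in absolute value. The lower bound improves to $c(\eta+m)$, which contradicts Lemma \ref{lem:fine}. This proves \eqref{eq:hm}.

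\medskip\noindent{\bf Step 4: conclusion.}
Consider levels $\eps<1/2$ with $\log\{n\eps^2(1-2\eps)^2\}\ge\kappa_n$. Combine \eqref{eq:dm}, \eqref{eq:sm} and \eqref{eq:hm}, taking $\eta$ to be the larger of the two values of $\eps(1-2\eps)$. Since $T_n$ is nondecreasing and at most $\sqrt{\log n}$, we get, uniformly over pairs of candidates at such levels,
\[
|\mu-\mu'|\le(1+o(1))\{\sigma r_n^\mu(\eps)+\sigma'r_n^\mu(\eps')\}.
\]
Thus the compact intervals $\mu\pm(1+o(1))\sigma r_n^\mu(\eps)$ meet pairwise, and so have a common point. The criterion defining $\hat\mu_0$ therefore has minimum at most $1+o(1)$. With Lemma \ref{lem:dev}, this proves Theorem \ref{thm:adapt}(a) and the upper bound in Theorem \ref{thm:main}(a).

Apply the same argument to $\log\sigma^2$, using $V(\eps)\sim4\eps$ as $\eps\to0$. The second bound in \eqref{eq:sv}, with $\eta=\max\{\eps,\eps'\}$, proves Theorem \ref{thm:adapt}(b). The first bound proves the upper bound in Theorem \ref{thm:main}(b) when $\eps\to0$. When $\eps\to\eps_*\in(0,1)$, \eqref{eq:dv} shows that $\hat\sigma_0^2(\{\eps\})$ attains
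\begin{equation}\label{eq:upV}
\limsup\,2R_n^\sigma(\Theta_n(\eps))\log n\le V(\eps_*).
\end{equation}

\subsection{Lower bounds}\label{sec:lower}

We may assume that $q\ge1$ and $\eps\to\eps_*$. Let $\eta=\eps(1-2\eps)$ for the mean and $\eta=\eps$ for the variance, and put $\zeta=a^{-1/4}$. Let $\mathcal F$ be the set of finitely supported probability measures $F$ with $\int|x/\zeta|^q\,dF\le1$. Let $\Pi$ be the convolution of $N(0,1)$ with the density proportional to $(1+|x|)^{-q-2}$.

\medskip\noindent{\bf Step 1: two mixtures.}
The two null distributions are $N_0=N(D/T,1-v/T^2)$ and $N_1=N(0,1)$. For $F_0,F_1\in\mathcal F$, put
\[
P_i=(1-\zeta\eta)\Big\{(1-\lambda)\frac{N_0+N_1}2+\lambda(1-p_i)N_i+\lambda p_i\,N_i*F_i\Big\}+\zeta\eta\,\Pi.
\]
Unless stated otherwise, $\lambda=1$, $\eps_i=\eps$ and $p_i=\eps_i-2\zeta\eta$. There are six cases, in each of which $\lambda p_0\asymp\lambda p_1\asymp\eta$.
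\begin{itemize}
\item[(M1)] $0<\eps_*<1/2$. Take $v=0$ and fix $D\in(0,2W(\eps_*))$.
\item[(M2)] $\eps_*=1/2$. Take $v=0$, fix $p_0=p_1=p\in(0,1/2)$ and $D\in(0,2W(p))$, and let $\lambda=(\frac12-\eps+2\zeta\eta)/(\frac12-p)$.
\item[(M3)] $\eps_*=0$. Take $v=0$ and $D=\beta\eps$, with $0<\beta<2$.
\item[(V1)] $0<\eps_*<1$. Fix $v\in(0,V(\eps_*))$. Dilating and translating a pair from Definition \ref{def:V}, we obtain $\nu_0,\nu_1$ and $D$ such that $\nu_0(\{D\})$ and $\nu_1(\{0\})$ are at least $1-\eps_*$, and \eqref{eq:match} holds for $|t|\le B$ with some $B>1$.
\item[(V2)] $\eps_*=0$. Take $D=0$ and $v=\beta\eps$, with $0<\beta<4$.
\item[(V3)] $\eps_*=0$. Take $\eps_i=w_i\eps$, $D=0$ and $v=\beta\eps$, with $0<\beta<\pi$ and $w_i$ from Lemma \ref{lem:interp}.
\end{itemize}
Let $\phi$ be the standard normal density and $\varpi$ the density of $N_1+\eta\Pi$. We claim that, for large $n$, some $F_0,F_1\in\mathcal F$ give densities with
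\begin{equation}\label{eq:claim}
\|P_0-P_1\|_{L^2(1/\varpi)}<d:=\zeta/\sqrt n.
\end{equation}
Since $P_1\ge c\zeta\varpi$, this implies $\chi^2(P_0,P_1)=o(1/n)$.

\medskip\noindent{\bf Step 2: separation.}
Suppose that \eqref{eq:claim} fails along a subsequence. The differences $P_0-P_1$ form a convex subset of a Hilbert space. So there is $f$ with $\|f\|_{L^2(\varpi)}=1$ and $\int f\,d(P_0-P_1)\ge d$ for all $F_0,F_1$. Subtracting a constant, we may assume that $\int f\,dN_1=0$ and $\|f\|_{L^2(\varpi)}\le3$.

Put $s=v/T^2$, $h=K_1f$ and $g=K_{1-s}f$. Then $h$ is entire, $h(0)=0$, $h=K_sg$ and $g=K_{-s}h$. Define
\[
u=g(D/T),\quad M=\sup_{\mathcal F}\int h\,dF,\quad J=-\inf_{\mathcal F}\int g(D/T+x)\,dF(x),\quad d'=\frac d{\lambda p_0}.
\]
The separation shows that $M$ and $J$ are finite, and that
\begin{equation}\label{eq:sep}
(1-p_0)u\ge p_0J+p_1M+p_0d'.
\end{equation}
Divide $f$ and $d'$ by a common factor so that
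\begin{equation}\label{eq:norm}
\max\{|u|,|J|,M,d'\}=1.
\end{equation}
Then \eqref{eq:sep} still holds, and $\|f\|_{L^2(\varpi)}\le C\eta/d=Ce^{a/2}/\zeta$.

\medskip\noindent{\bf Step 3: a band-limited limit.}
The measure with mass $(1+|x/\zeta|^q)^{-1}$ at $x$ and the rest at $0$ belongs to $\mathcal F$. Hence
\[
h(x)\le1+|x/\zeta|^q,\qquad g(D/T+x)\ge-2(1+|x/\zeta|^q).
\]
Since $h=K_sg$ and $\sqrt s+|D|/T=o(\zeta)$, it follows that $|h(x)|\le C(1+|x/\zeta|^q)$ on $\R$. Off the real line, the Cauchy--Schwarz inequality gives
\[
|h(z)|^2\le\|f\|^2_{L^2(\varpi)}\,e^{y^2}\int\frac{\phi(t-x)^2}{\varpi(t)}\,dt
\le\frac{Ce^{a+y^2}}{\zeta^2}\min\big\{e^{x^2},\,e^b(1+|x|)^{q+2}\big\}.
\]
Thus, for large $C_1$, the function $\log|h(z)|-(q+2)\log|1-iz/\zeta|-C_1$ is subharmonic on $\HH$ and nonpositive on $\R$. It is also at most $Q+\log(1/\zeta)\le(1+\xi_n)Q$, where $\xi_n=2a^{-1}\log(1/\zeta)\to0$. By the definition of $U$, it is at most $(1+\xi_n)U$. So $H_n(z)=h(z/T)$ satisfies
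\[
|H_n(z)|\le C\Big(1+\frac{|z|}{\zeta T}\Big)^{q+2}e^{(1+\xi_n)U(z/T)},\qquad z\in\C.
\]
Here $\zeta T\to\infty$. By Lemma \ref{lem:U}, $U(z/T)\to|y|$ locally uniformly, and $U(z/T)\le C|y|(1+|z|/a)$.

By Montel's theorem, $H_n\to H\in\cB$ along a subsequence. Let $v_*$ and $D_*$ be the limits of $v$ and $D$. Dominated convergence gives
\[
g(x/T)=K_{-v}H_n(x)\to\Gamma(x):=K_{-v_*}H(x)
\]
locally uniformly, where $\Gamma\in\cB$ and $K_{v_*}\Gamma=H$.

We may assume that $u,J,M,d'$ converge, and we mark their limits by stars. For fixed $x$, the point mass at $x/T$ eventually belongs to $\mathcal F$. Therefore
\[
\Gamma\ge-J_*,\qquad-J_*\le H\le M_*,\qquad H(0)=0,\qquad u_*=\Gamma(D_*).
\]
In particular, $J_*,M_*\ge0$.

\medskip\noindent{\bf Step 4: the contradiction.}
In (M1), (M2) and (V1), both $p_i$ tend to the same $p>0$. By \eqref{eq:sep} and \eqref{eq:norm},
\begin{equation}\label{eq:seplim}
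(1-p)u_*\ge p(J_*+M_*),\qquad u_*>0.
\end{equation}
In (M1) and (M2) we have $\Gamma=H$. Then \eqref{eq:bern} gives $u_*\le(J_*+M_*)\sin(D/2)$. Since $\sin(D/2)<p/(1-p)$, this contradicts \eqref{eq:seplim}.

In (V1), put $\tilde\Gamma=\Gamma+J_*\ge0$. The Fourier transform of $\nu_0-\nu_1*\gamma_v$ vanishes on $[-B,B]$, and $\tilde\Gamma$ has spectrum in $[-1,1]$. So the positive measures $\tilde\Gamma\,\nu_0$ and $\tilde\Gamma\cdot(\nu_1*\gamma_v)$ have the same Fourier transform near $0$, and in particular the same mass. By \eqref{eq:seplim},
\[
\int\tilde\Gamma\,d\nu_0\ge(1-p)(u_*+J_*)\ge J_*+pM_*\ge\int(H+J_*)\,d\nu_1=\int\tilde\Gamma\,d(\nu_1*\gamma_v).
\]
Equality must hold throughout, so $\tilde\Gamma\,\nu_0$ is a nonzero point mass. The transform of $\tilde\Gamma\cdot(\nu_1*\gamma_v)$ then has constant nonzero modulus near $0$. This is impossible for a positive absolutely continuous measure.

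In the other three cases $u_*=0$, so $J_*+M_*+d_*'\ge1$ by \eqref{eq:norm}. Taylor expansion and dominated convergence show that $u/\eps\to\beta H'(0)$ in (M3), and that $u/\eps\to-\beta H''(0)/2$ in (V2) and (V3). Dividing \eqref{eq:sep} by $\eps$ gives, respectively,
\begin{gather*}
\beta H'(0)\ge J_*+M_*+d_*',\qquad-\tfrac\beta2H''(0)\ge J_*+M_*+d'_*,\\
-\tfrac\beta2H''(0)\ge w_0J_*+w_1M_*+w_0d'_*.
\end{gather*}
The first two inequalities contradict \eqref{eq:bern}, and the third contradicts Lemma \ref{lem:interp}. This proves \eqref{eq:claim}.

\medskip\noindent{\bf Step 5: conclusion.}
After an arbitrarily small displacement, we may assume that $F_i$ has no atom at $0$. Write $P_i$ as a normal location mixture with the variance of $N_i$, and draw $\mu_1,\dots,\mu_n$ independently from the mixing distribution. With $N_i$ as the null, each effect is non-null with a probability between $\eps_i-2\zeta\eta$ and $\eps_i-\zeta\eta$.

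Since $n^{-1/2}=o(\zeta\eta)$, Chebyshev's inequality puts the number of non-null effects in $[n\eps_i/2,n\eps_i]$ with probability tending to one. Moreover,
\[
E|\mu_j-\mu_0|^q=O\big((1-\lambda)T^{-q}+\eta\zeta^q+\eta\zeta\big)=o(\eps).
\]
By Markov's inequality, the parameter lies in $\Lambda_n(\eps_i)$ with probability tending to one.

The laws $P_0^{\otimes n}$ and $P_1^{\otimes n}$ have total variation distance $o(1)$. So whenever the tolerance intervals around the two null values are disjoint, every estimator misses one of them with probability at least $1/2-o(1)$. The null means differ by $D/T$, and the null variances by $v/T^2$. Now let $D$, $v$ and $\beta$ approach their bounds, and let $p\uparrow1/2$ in (M2).
\begin{itemize}
\item Cases (M1)--(M3) give the lower bound in Theorem \ref{thm:main}(a).
\item Case (V2) gives the lower bound in Theorem \ref{thm:main}(b) when $\eps_*=0$.
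\item Case (V3) gives Theorem \ref{thm:adapt}(c), because $r_n^\sigma(w_0\eps)+r_n^\sigma(w_1\eps)\sim2\eps/T^2$.
\item Case (V1) and \eqref{eq:upV} give $2R_n^\sigma(\Xi_n)\log n\to V(\eps_*)$ when $\eps_*\in(0,1)$.
\end{itemize}
The last convergence holds for \emph{every} sequence $\eps\to\eps_*$. A diagonal argument therefore shows that $V$ is continuous on $(0,1)$, and hence $R_n^\sigma(\Xi_n)\sim r_n^\sigma(\eps)$. This completes the proofs of Theorems \ref{thm:main} and \ref{thm:adapt}. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:U}}

The function $\sqrt a\,y$ is admissible. Let $u$ be admissible, let $z\in\HH$, and put $r=\sqrt a+|z|$. On the half-disc with center $x$ and radius $r$ we have $u\le Cr^2$. The harmonic measure of the arc at $z$ is at most $Cy/r$. Hence $u(z)\le Cry$.

The upper semicontinuous regularization of $U$ is subharmonic and obeys the same bounds. It is therefore admissible and equals $U$. The even extension is nonnegative and tends to $0$ at $\R$, so it is subharmonic on $\C$.

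For a small absolute $c$, we have $U\le a/4<Q$ on the half-disc $|z|<2c\sqrt a$. Poisson modification there preserves admissibility, so $U$ is harmonic on this half-disc. Its odd reflection is harmonic on the disc and bounded by $a/4$. The second derivatives of the reflection are thus $O(1)$ on $|z|\le c\sqrt a$. This gives the existence of $T$ and the last estimate. \qed

\subsection{Proof of Proposition \ref{prop:T}}

The identity $U_{\lambda^2a,\lambda^2b}(\lambda z)=\lambda^2U_{a,b}(z)$ gives $T(a,b)^2=a\tau(b/a)$, with $\tau(c)=T(1,c)^2$. Monotonicity in the obstacle gives $\tau(c)\le\tau(\lambda c)\le\lambda\tau(c)$ for $\lambda\ge1$. The maximum principle in the strip $0<y<\sqrt{1+c}$ gives $U_{1,c}\le\sqrt{1+c}\,y$ there. Thus $1\le\tau(c)\le1+c$, and $\tau$ is continuous.

It follows that $T_n(\eta)^2\le a+b\le\log n$. The obstacle for $T_n(\eta)$ is
\[
\tfrac12\big[y^2+\min\{\log(n\eta^2)+x^2,\ \log(n\eta)\}\big].
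\]
It increases with $\eta$, and it changes by a factor $1+O(1/a)$ when $\eta$ is replaced by $w\eta$. This proves the claims about $T_n$.

\medskip\noindent\emph{Strict inequality.}
Let $c>0$. Put $u_0=y$ for $y\le1$ and $u_0=(1+y^2)/2$ for $y\ge1$. The harmonic function $k=1.1y-\cos x\sinh y$ is bounded on $0\le y\le2$, vanishes on $\R$, and is negative near $i$. Outside any neighborhood of $i$, the difference $Q_{1,c}-y$ is bounded away from zero. So for small $\rho>0$, the function equal to $\max\{y+\rho k,u_0\}$ for $y<2$, and to $u_0$ for $y\ge2$, is admissible. Its slope at $0$ is $1+0.1\rho$, so $\tau(c)>1$.

\medskip\noindent\emph{The case $b=\infty$.}
Let $L=2/\sqrt\pi$. Parametrize $\Omega=\{z\in\HH:y^2-x^2<L^2/2\}$ by $z=L\sinh(\xi+i\vartheta)$, $0<\vartheta<\pi/4$. On $\Omega$, define
\[
u_1(z)=\operatorname{Im}\int_0^z\sqrt{L^2+t^2}\,dt=\frac{L^2}4(2\vartheta+\cosh2\xi\,\sin2\vartheta).
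\]
With $\varphi=\pi/2-2\vartheta$, direct calculation gives
\[
Q_{1,\infty}-u_1=\frac{L^2}4\big\{\varphi-\sin\varphi+(1-\cos\varphi)\cosh2\xi\big\}\ge0.
\]
This difference vanishes to second order at $\varphi=0$. Hence $u_1$, extended by $Q_{1,\infty}$ outside $\Omega$, is $C^1$ and admissible.

For any admissible $u$, the function $u-u_1$ is at most $0$ on $\partial\Omega$, and at most $Ce^{2|\xi|}$ in the parameter strip, which has width $\pi/4$. The Phragm\'en--Lindel\"of principle gives $u\le u_1$. So $U_{1,\infty}=u_1$, and $\tau(c)\le T(1,\infty)^2=4/\pi$.

\medskip\noindent\emph{The limit.}
Fix $\theta<1$, and let $O=\{z\in\HH:\theta u_1>y^2/2\}$. There are $R,\delta>0$ such that every $z\in O$ with $|z|\ge R$ makes an angle less than $\pi/2-\delta$ with the real axis. Choose $p\in(2,3)$ with $p(\pi/2-\delta)<\pi$, and put
\[
k(z)=\operatorname{Im}\big\{z(z^2+4R^2)^{(p-1)/2}\big\}.
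\]
This function is harmonic on $\HH\setminus i[2R,\infty)$ and even in $x$. In the first quadrant, the argument of the expression in braces lies between $\arg z$ and $p\arg z$. It is also less than $\pi$ when $|z|<R$. So $k\ge0$ on $O$, and $k\ge cy|z|^{p-1}$ for large $z\in O$.

For $\rho>0$, let $u=\max\{\theta u_1-\rho k,\,y^2/2\}$ on $O$, and $u=y^2/2$ elsewhere. Then $u$ is admissible for $Q_{1,\infty}$. Since $u_1\le Cy(1+|z|)$ and $p>2$, we have $u=y^2/2$ outside a bounded set. Hence $u$ is admissible for $Q_{1,c}$ when $c$ is large. Its slope at $0$ is at least $\theta L-\rho(2R)^{p-1}$. Let $\rho\downarrow0$ and then $\theta\uparrow1$. \qed

\subsection{Proof of Proposition \ref{prop:V}}

Monotonicity is clear. Suppose that \eqref{eq:match} holds, and integrate the Fej\'er kernel $\{\sin(x/2)/(x/2)\}^2$, centered at the atom of $\nu_0$. This gives $1-\eps\le2\pi/\sqrt{2\pi v}$, which is the first bound. Also, $1-2\eps\le|\hat\nu_0(1)|\le e^{-v/2}$, which is the upper bound in the formula.

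Conversely, let $e^{-v/2}=1-2\eps$ with $0<v\le4$, and put $w(t)=e^{-vt^2/2}$ and $\beta=v/4\le1$. For $0\le t\le1$, define
\[
f_1(t)=\frac{2(1-\eps)}{w(t)+w(1-t)},\qquad f_0(t)=w(t)f_1(t)=(1-\eps)\{1+\tanh(\beta(1-2t))\}.
\]
Both functions equal $1$ at $t=0$. Extend them evenly, with period $2$. It suffices to show that their cosine coefficients are nonnegative and that their constant terms are at least $1-\eps$. They are then the characteristic functions of the required measures.

We have $f_1\ge1-\eps$ and $f_1(t)=f_1(1-t)$. With $r=1-2t$, the function $\log f_1$ equals $\beta r^2/2-\log\cosh(\beta r)$ plus a constant, and this is convex because $\beta\le1$. So $f_1$ is convex on $[0,1]$, and for $k\ge1$,
\[
\int_0^1f_1(t)\cos(2\pi kt)\,dt=\frac1{(2\pi k)^2}\int_0^1f_1''(t)(1-\cos2\pi kt)\,dt\ge0.
\]
The coefficients of odd order vanish by symmetry.

The constant term of $f_0$ is $1-\eps$, and its other coefficients of even order vanish. For odd $k$, put $\omega=k\pi/2$ and $F(r)=\sech^2(\beta(1-r))$. Integration by parts shows that the $k$-th coefficient is a positive multiple of
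\[
\omega\int_0^1F(r)\sin(\omega r)\,dr=F(0)-\frac1\omega\int_0^1F''(r)\sin(\omega r)\,dr.
\]
For $k=1$, the left side is positive. For $k\ge3$, note that $F(0)\ge\sech^21>0.41$. Also, $F'$ is nonnegative and unimodal, with maximum at most $4/(3\sqrt3)$. The last term is therefore at most $\frac2{3\pi}\cdot\frac8{3\sqrt3}<0.33$ in absolute value. \qed

\subsection{Proof of Lemma \ref{lem:dev}}

Let $P$ be the average distribution. For $1\le l\le l_0=\lceil\frac34\log_2n\rceil$, divide $\R$ into $2^l$ intervals of equal $P$-mass. For such a cell $I$, Bernstein's inequality gives, for $x\ge1$ and large $n$,
\[
\Pr\big\{|\Pn(I)-P(I)|>x\sqrt{l2^{-l}/n}\big\}\le2e^{-xl/3}.
\]
As $x\to\infty$, these bounds sum to $o(1)$ over all cells.

An interval of mass $p$ is a disjoint union of at most two cells from each level $l$ with $2^{-l}\le p$, and at most two fragments of cells of level $l_0$. Outside the exceptional event, the cells contribute at most $Cx\psi(p)$ to the deviation. The fragments do likewise, since $2^{-l_0}\le n^{-3/4}\le\psi(p)$. Take $x$ to be a small multiple of $\kappa_n$. \qed

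\subsection{Proof of Lemma \ref{lem:coarse}}

Let $P=\nu*\gamma_1$, $P'=\nu'*\gamma_{1+s}$ and $f(x)=(K_{-\omega^2}G)(\omega(x-x_0))$. Then $\Delta(G;\omega)=\int f\,d(P-P')$. By \eqref{eq:cand}, the distribution functions of $P$ and $P'$ differ by at most $2\kappa_nn^{-1/2}$.

Suppose that $\hat G$ is supported in $[-\theta,\theta]$, with $\theta<1$. The Fourier transform of $K_{-\omega^2}G'$ and its second derivative are bounded by $C(1+\omega^4)e^{\theta^2\omega^2/2}$. Hence $\int|f'|\le Ce^{\theta\omega^2/2}$, and integration by parts gives the result. \qed

\subsection{Proof of Lemma \ref{lem:fine}}

We use H\"ormander's estimate \cite[Theorem 4.4.2]{Hor} in the following form. If $\varphi$ is subharmonic on $\C$ and $\int|k|^2e^{-\varphi}<\infty$, then $\bar\partial w=k$ has a solution with
\[
\int|w|^2e^{-\varphi}(1+|z|^2)^{-2}\le\int|k|^2e^{-\varphi}.
\]
We write $O(T^{-\infty})$ for a quantity that is $O(T^{-N})$ for every $N$.

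\medskip\noindent\emph{Construction.}
By the Paley--Wiener theorem, there is $\theta_1<1$ such that $F(z)=G(Tz)$ satisfies $|F(z)|\le C_N(1+T|z|)^{-N}e^{\theta_1T|y|}$ for every $N$. Fix $\theta_1<\theta_2<\theta<1$. Fix also a smooth cutoff $\chi$ that equals $1$ on $|z|\le1$ and $0$ on $|z|\ge2$.

By Lemma \ref{lem:U}, $\theta_2U\ge\theta_1T|y|$ on $|z|\le2$ for large $n$. H\"ormander's estimate with $\varphi=2\theta_2U$ gives $w$ such that $\bar\partial w=F\bar\partial\chi$ and
\[
\int|w|^2e^{-2\theta_2U}(1+|z|^2)^{-2}=O(T^{-\infty}).
\]
The function $F_1=\chi F-w$ is entire. We estimate it by the mean value inequality on discs with center $z$ and radius $1/(T+|z|)$.

On such a disc $Q$ varies by $O(1)$, and $U\le Q$. Therefore
\[
|F_1(z)|\le CT(1+|z|)^3e^{\theta_2Q(z)}.
\]
If the center is real, then $U=O(1)$ on the disc by Lemma \ref{lem:U}, and $(1-\chi)F=O(T^{-\infty})$ there. Cauchy's estimates for the entire function $F_1-F=-(1-\chi)F-w$ give
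\[
|(F_1-F)^{(k)}(x)|\le O(T^{-\infty})(1+|x|)^5,\qquad k\le2.
\]

Put $g(z)=F_1(z)(\sin z/z)^5$ and $G_n(x)=g(x/T)$. Then (i) holds. Since $Q\ge\max\{a/2,\sqrt a|y|\}$, we also have, for large $n$,
\begin{equation}\label{eq:gbound}
|g(z)|\le(1+|z|)^{-2}e^{\theta Q(z)}.
\end{equation}
Averaging over the symmetries $z\mapsto\bar z$ and $z\mapsto-z$ makes $g$ real on $\R$ and of the required parity. Both (i) and \eqref{eq:gbound} are preserved.

\medskip\noindent\emph{Proof of (ii).}
Take $x_0=0$. For $\lambda=\omega/T\in[\lambda_0,1]$, the function $g_\lambda(z)=g(\lambda z)$ satisfies \eqref{eq:gbound} up to the factor $\lambda_0^{-2}$. Let $f=K_{-1}g_\lambda$, so that $\Delta(G_n;\omega)=\int f\,d(P-P')$, with $P,P'$ as in the previous proof. By Cauchy's theorem, for any real $r$,
\[
f(x)=\frac1{\sqrt{2\pi}}\int g_\lambda(r+iy)\,e^{(r+iy-x)^2/2}\,dy.
\]
We use this formula and its derivative in $x$, once with $r=x/2$ and once with $r=x$. Fix $\theta'$ with $(1+\theta)/2<\theta'<1$. On $I_j=[j,j+1)$ we obtain
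\begin{equation}\label{eq:fbound}
|f|+|f'|\le C(1+|j|)^{-2}e^{\theta'a/2}\min\big\{e^{\theta'j^2/4},\,\eta^{-\theta'/2}\big\}.
\end{equation}

Choose $\vartheta<1$ with $\vartheta^2>\theta'$. Since $s\to0$, both $P(I_j)$ and $P'(I_j)$ are at most $Ce^{-\vartheta j^2/2}+m$ for large $n$. Since $\eta\ge n^{-1/2}$, we have $\psi(p)\le Cn^{-1/2}(p+\eta)^{\vartheta/2}$. So \eqref{eq:cand} gives, for every interval $I\subset I_j$,
\begin{equation}\label{eq:Ibound}
|P(I)-P'(I)|\le C\kappa_nn^{-1/2}\big\{e^{-\vartheta^2j^2/4}+(\eta+m)^{\vartheta/2}\big\}.
\end{equation}
Integrate by parts on each $I_j$, multiply \eqref{eq:fbound} by \eqref{eq:Ibound}, and sum over $j$. The result is
\[
|\Delta(G_n;\omega)|\le C\kappa_nn^{-1/2}e^{\theta'a/2}(1+m/\eta)^{\vartheta/2}\le Ca\,e^{-(1-\theta')a/2}(\eta+m)=o(\eta+m).\qquad\qed
\]

\subsection{Proof of Lemma \ref{lem:shape}}

Fix $t\in(1/(1+\xi),1)$ with $t>1/2$, and let $k$ be a smooth probability density supported in $[-1,1]$. For small $\rho>0$, put $G(x)=\int\sin((t+\rho r)x)k(r)\,dr$. Then $K_vG$ is a positive multiple of $S(x)=E\sin(\Omega x)$, where $\Omega=t+\rho Y$. As $\rho\to0$, the density of $Y$ tends uniformly to $k$, uniformly in $v\le v_0$.

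On $[-\pi/t,\pi/t]$ we have $S\to\sin(tx)$ in $C^2$. So $S$ has a unique maximizer on this interval, which is nondegenerate and close to $\pi/(2t)$. Moreover,
\[
S\Big(\frac\pi{2E\Omega}\Big)\ge1-\big(\tfrac18+o(1)\big)\operatorname{Var}(\Omega)\frac{\pi^2}{t^2}.
\]
On the other hand, $1-|Ee^{iyY}|\ge\min\{\frac13\operatorname{Var}(Y)y^2,\,c\}$ for all $y$. This follows from Taylor expansion near $0$, and from the closeness of the density to $k$ away from $0$. Thus, for $|x|\ge\pi/t$ and small $\rho$,
\[
S(x)\le|Ee^{i\Omega x}|\le1-\tfrac13\operatorname{Var}(\Omega)\frac{\pi^2}{t^2}.
\]
The maximizer near $\pi/(2t)$ is therefore the unique global one. \qed

\subsection{Proof of Lemma \ref{lem:interp}}

Let $F(z)=\sin\omega/\omega$, where $\omega^2=z^2+\pi^2/4$. This is an even entire function with $F(0)=2/\pi$. Its zeros are $\pm x_k$, where $x_k=\pi\sqrt{k^2-1/4}$ for $k\ge1$, and $F'(x_k)=(-1)^kx_k/(k\pi)^2$.

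On the circles $|z|=(k+\frac12)\pi$ with $k$ large, $|F(z)|\ge ce^{|y|}/|z|$. So the residues of $H(z)/(z^3F(z))$ sum to zero. Since $H(0)=0$, this says that
\[
-\frac\pi4H''(0)=\sum_{k\ge1}(-1)^kc_k\{H(x_k)+H(-x_k)\},\qquad c_k=\frac{k^2\pi^2}{x_k^4}.
\]
The choice $H=\cos\omega$ shows that $\sum_kc_k=1/4$. The lemma follows with $w_0=4\sum_{k\text{ odd}}c_k$ and $w_1=4\sum_{k\text{ even}}c_k$. \qed

\end{document}
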